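\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\df}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\SU}{\mathrm{SU}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the isometry classification of Killing submersions}
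\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known classification of Killing submersions is up to isometries which preserve the fibers. We remove this restriction. Two Killing submersions with the same total space and the same Killing length (two unit ones, for instance) are isomorphic, except in an explicit family of metrics on $\R^2\times\s^1$, $\R\times\T^2$ and $\T^3$, where uniqueness can fail. In the unit case, it follows that the base and the bundle curvature, up to sign, form a complete isometry invariant of a simply-connected total space, and we obtain its full isometry group. For arbitrary Killing lengths, we find all the non-homogeneous $3$-manifolds which fiber in more than one way. The metrics are not assumed to be complete.
\end{abstract}

\maketitle

\section{Introduction}

Products $M\times\R$ and the homogeneous spaces $\E(\kappa,\tau)$ fiber over a surface along the orbits of a Killing vector field. Much of their surface theory depends only on this property, and has been carried over to general $3$-manifolds which have it (see~\cite{DLM,LM,SV} and the references therein).

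\begin{definition}
Let $\E$ be a Riemannian $3$-manifold and $M$ a Riemannian surface, both connected and orientable. A Riemannian submersion $\pi:\E\to M$ is a \emph{Killing submersion} if its fibers are the integral curves of a complete Killing vector field $\xi$ without zeros. We call $\xi$ a \emph{generator} and $\mu=\|\xi\|$ its \emph{Killing length}. If $\mu\equiv1$, we speak of a \emph{unit} Killing submersion.
\end{definition}

The generator is unique up to a constant factor, and submersions with the same fibers will be identified. The \emph{bundle curvature} $\tau\in\mathcal C^\infty(M)$ is defined by $2\tau=\langle[E_1,E_2],\xi/\mu\rangle$, where $\{E_1,E_2,\xi/\mu\}$ is a positive orthonormal frame. It changes sign with the orientation of $\E$.

\begin{definition}
An \emph{isomorphism} between two Killing submersions is an isometry of their total spaces which sends fibers to fibers. The automorphisms of $\pi:\E\to M$ are called \emph{Killing isometries}, and they form a subgroup $\Iso_K(\E)$ of the isometry group $\Iso(\E)$.
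\end{definition}

Manzano~\cite[Theorems~2.8, 4.2 and~4.10]{Man} proved that, given a simply-connected surface $M$ and $\tau\in\mathcal C^\infty(M)$, there is a unit Killing submersion over $M$ with bundle curvature $\tau$ and simply-connected total space $\E(M,\tau)$, unique up to isomorphism. He also showed that the Killing isometries of $\E(M,\tau)$ are the lifts of the isometries $h$ of $M$ with $\tau\circ h=\pm\tau$, and that all such $h$ do lift~\cite[Lemma~2.10 and Corollary~2.11]{Man}. Lerma and Manzano~\cite{LM} extended existence and uniqueness to any prescribed Killing length, and obtained the submersions over other bases as quotients. Local versions can be found in~\cite{AR,SSSM}.

In these results the vertical direction is part of the data. They do not tell whether different submersions can have isometric total spaces, nor which isometries of $\E$ move the vertical direction. These are the two questions we address. The first one amounts to comparing two Killing submersions defined on the same $\E$, and our main result (Theorem~\ref{thm:uniqueness}) reads as follows:
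\begin{itemize}
\item Two Killing submersions on $\E$ with the same Killing length are isomorphic, unless $\E$ is the quotient of a metric
\begin{equation}\label{eqn:twin}
\df r^2+\mu(r)^2\bigl(\df x^2+2\cos\omega(r)\,\df x\,\df y+\df y^2\bigr)
\end{equation}
by a non-trivial group of translations, and the generators are $\p_x$ and $\p_y$.
\end{itemize}
Nothing is assumed about the topology of the bases, and the exceptions do occur. In the unit case we deduce the following:
\begin{itemize}
\item $\E(M,\tau)$ and $\E(M',\tau')$ are isometric if and only if there is an isometry $h:M\to M'$ with $\tau'\circ h=\pm\tau$ (Corollary~\ref{coro:classification}).
\item Over any base, $\Iso_K(\E)$ has index at most $2$ in $\Iso(\E)$, except possibly when $\E$ is a round $\s^3$ or $\RP^3$, or a translation quotient of a Euclidean slab (Theorem~\ref{thm:index}).
\item $\E(M,\tau)$ has a non-Killing isometry if and only if $M$ carries a complete Killing field $Y\not\equiv0$ and a function $c$ such that $\|Y\|^2+c^2=1$ and $\nabla c=2\tau JY$, where $J$ is the rotation by $\frac\pi2$ (Theorem~\ref{thm:isometries}).
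\end{itemize}

In Section~\ref{sec:lengths} the two lengths are allowed to differ. If $\E$ is not homogeneous, we show that non-isomorphic submersions arise in exactly two ways, from an action of $\R^2$ or from an action of the affine group of the line, and we describe $\Iso(\E)$ (Theorem~\ref{thm:general}). We then prove that a Riemannian $3$-sphere carries at most two Killing submersions up to isomorphism, and list the non-compact simply-connected total spaces which carry only one (Corollary~\ref{coro:number}). When $\E$ is homogeneous and the lengths differ, we characterize the generators but do not tabulate their conjugacy classes.

The closest earlier work is that of Souam and Van der Veken~\cite{SV}, who found the metrics~\eqref{eqn:twin} with $\mu\equiv1$, in other coordinates, while studying totally geodesic surfaces. They characterized them locally by a splitting of $\xi$ into two commuting orthogonal Killing fields, and constructed smooth examples on $\R^3$, $\s^2\times\R$ and $\s^3$. Killing fields which do not commute with a given unit Killing field were studied on compact manifolds by Belgun, Moroianu and Semmelmann~\cite{BMS}. The local forms of $3$-dimensional metrics with two Killing fields go back to Bianchi~\cite{Bia} (see also~\cite{FS}), and our global models are of the kind familiar from cohomogeneity one actions~\cite{Mos}. We derive the versions we need, since our metrics may be incomplete and our groups need not be closed.

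\section{Pairs of Killing vector fields}\label{sec:pairs}

\subsection{Preliminaries}
From now on $\E$ is a connected orientable Riemannian $3$-manifold. We will use the following standard facts (see~\cite{AB,KN}).
\begin{itemize}
\item[(F1)] A Killing field $X$ is determined by $X$ and $\overline\nabla X$ at one point. If $X\not\equiv0$ vanishes at $q$, then its flow is a rotation about a line in normal coordinates at $q$. In particular, $X$ cannot vanish on a surface.
\item[(F2)] If $X$ is Killing, then $X\langle Y,Y'\rangle=\langle[X,Y],Y'\rangle+\langle Y,[X,Y']\rangle$ for all vector fields $Y,Y'$, and $\langle X,\gamma'\rangle$ is constant along each geodesic $\gamma$.
\item[(F3)] A distance-preserving bijection of $\E$ is a smooth isometry. The group $\Iso(\E)$ is a Lie group acting properly, and its Lie algebra $\g$ is the space of complete Killing fields. Its identity component will be denoted by $\Iso_0(\E)$.
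\end{itemize}
Note also that, if $\rho,\mu,\eta$ are functions of $(r,s)$, then the metric
\begin{equation}\label{eqn:canonical}
\df r^2+\rho^2\df s^2+\mu^2(\df t+\eta\,\df s)^2
\end{equation}
has generator $\p_t$, base $\df r^2+\rho^2\df s^2$, Killing length $\mu$ and bundle curvature $\tau=\pm\mu\eta_r/(2\rho)$.

\begin{lemma}\label{lema:constants}
Let $X_1,X_2,Y$ be Killing fields and $O\subset\E$ a non-empty open set.
\begin{itemize}
\item[a)] If $X_1\not\equiv0$, and $X_1,Y$ are linearly dependent at each point of $O$, then $Y$ is a constant multiple of $X_1$ in $\E$.
\item[b)] If the three fields commute, $X_1,X_2$ are pointwise independent in $O$, and $Y$ lies in their span at each point of $O$, then $Y$ is a constant linear combination of $X_1$ and $X_2$ in $\E$.
\end{itemize}
\end{lemma}

\begin{proof}
After shrinking $O$, we can write $Y=\sum f_iX_i$, with one or two terms. The Killing equation becomes
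\[\textstyle\sum_i\bigl(\df f_i(u)\langle X_i,w\rangle+\df f_i(w)\langle X_i,u\rangle\bigr)=0\quad\text{for all }u,w.\]
In (a) this forces $\df f_1=0$. In (b), commutativity gives $X_j(f_i)=0$. Taking $u=X_j$ and inverting the matrix $(\langle X_i,X_j\rangle)$, we get $\df f_i=0$. The resulting linear relations extend to $\E$ by (F1).
\end{proof}

\begin{lemma}\label{lema:generators}
A field $\xi\in\g\smallsetminus\{0\}$ generates a Killing submersion if and only if its flow $L=\{\phi_t\}$ is a closed subgroup of $\Iso(\E)$ which acts freely. This always holds if $L$ is not relatively compact.
\end{lemma}

\begin{proof}
If $L$ is closed and acts freely, then $\E\to\E/L$ is a Killing submersion, because the action is proper. A one-parameter subgroup which is not relatively compact is closed and isomorphic to $\R$. Its stabilizers are compact, hence trivial.

Conversely, let $\xi$ generate $\pi$. At a fixed point of $\phi_t$, its differential is the identity, since $\phi_t$ preserves $\xi$ and $\pi\circ\phi_t=\pi$. Thus $\phi_t=\id$, and $L$ acts freely. If $L$ is relatively compact, then the fibers are compact, so $\phi_\ell=\id$ for some $\ell>0$. Hence $L$ is closed in all cases.
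\end{proof}

\subsection{Killing fields with the same length}
The next result is the key to uniqueness. The common length is not assumed to be constant.

\begin{proposition}\label{prop:commute}
Let $\xi_1,\xi_2$ be Killing fields with $\|\xi_1\|=\|\xi_2\|$ and $[\xi_1,\xi_2]\not\equiv0$. Then $\E$ has constant positive curvature.

Suppose, in addition, that both fields are complete, and that either $\E$ is simply-connected or $\xi_1$ generates a Killing submersion. Then $\E$ is a round $\s^3$ or $\RP^3$, and each $p\in\E$ is fixed by an isometric involution which exchanges $\xi_1$ and $\xi_2$.
\end{proposition}

\begin{proof}
The Killing fields $U=\xi_1+\xi_2$ and $V=\xi_1-\xi_2$ are everywhere orthogonal, and $W=[U,V]\not\equiv0$. By (F2),
\[0=U\langle U,V\rangle=\langle U,W\rangle,\qquad 0=V\langle U,V\rangle=-\langle W,V\rangle.\]
Thus the bracket of two orthogonal Killing fields is orthogonal to both, and $\{U,V,W\}$ is an orthogonal frame on a dense open set. Applying the same observation to the pairs $(V,W)$ and $(W,U)$, we deduce from Lemma~\ref{lema:constants}(a) that $[V,W]=aU$ and $[W,U]=bV$ for some $a,b\in\R$. Using (F2) again,
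\[0=U\langle V,W\rangle=\|W\|^2-b\|V\|^2,\qquad 0=V\langle U,W\rangle=a\|U\|^2-\|W\|^2.\]
Hence $a,b>0$, and the fields $X_1=U/\sqrt b$, $X_2=V/\sqrt a$ and $X_3=W/\sqrt{ab}$ have a common length $R$. Each $X_i$ annihilates its own squared length, so $R$ is constant. Moreover, $[X_i,X_j]=X_k$ for every cyclic permutation $(i,j,k)$. The Koszul formula gives $\overline\nabla_{X_i}X_j=\frac12[X_i,X_j]$, so the curvature is constant and equal to $1/(4R^2)$ (this last step is classical, cf.~\cite{Tan}).

If $\xi_1,\xi_2\in\g$, then the $X_i$ integrate to an action of $\SU(2)$ with open orbits. Therefore $\E=\SU(2)/\Delta$, where $\Delta$ is the finite stabilizer of $p$, and the metric lifts to a bi-invariant one. If $\E$ is simply-connected, then $\Delta$ is trivial. Assume instead that $\xi_1$ is a generator. Any element of $\Delta$ is conjugate to some $\exp(t\xi_1)$, which then has a fixed point and acts trivially by Lemma~\ref{lema:generators}. The kernel of the action is central, so $\Delta\subset\{\pm1\}$.

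In both cases, conjugation by any $k\in\SU(2)$ descends to an isometry of $\E$ fixing $p$. Choose $k$ so that $\mathrm{Ad}_k$ is the half-turn about $X_1$. The corresponding isometry is an involution with $U\mapsto U$ and $V\mapsto-V$.
\end{proof}

The commuting case of the following consequence is close to~\cite[Theorem~3]{SV}.

\begin{corollary}\label{coro:three}
If $\E$ admits three pairwise non-proportional unit Killing fields $\xi_1,\xi_2,\xi_3$, then it has constant curvature. If they commute, then $\langle\xi_1,\xi_2\rangle$ is constant and $\E$ is flat.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:commute} we can assume that they commute. Then $c=\langle\xi_1,\xi_2\rangle$ satisfies $\xi_i(c)=0$ for all $i$. If $c$ is not constant, there is an open set where $\df c\neq0$ and $\xi_1,\xi_2$ span $\ker\df c$. Lemma~\ref{lema:constants}(b) gives $\xi_3=a\xi_1+b\xi_2$ for some non-zero constants $a,b$. But then $1=a^2+b^2+2abc$, a contradiction. Hence $c$ is constant and $|c|<1$. A unit normal $N$ to $\xi_1$ and $\xi_2$ is invariant under both flows, so $\{\xi_1,\xi_2,N\}$ is a commuting frame with constant inner products, and $\E$ is flat.
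\end{proof}

\subsection{Global models}
Let $\Aff=\{(x,y):y>0\}$ be the group of maps $t\mapsto yt+x$.

\begin{lemma}\label{lema:model}
Let $H=\R^2$ or $H=\Aff$ act isometrically on $\E$ with all orbits of dimension $2$. Then there are an open interval $I$, left-invariant metrics $g_r$ on $H$, and an $H$-equivariant Riemannian covering
\[\Phi:(I\times H,\df r^2+g_r)\to\E.\]
Its deck group $\Gamma$ consists of maps $(r,h)\mapsto(r+r_0,hk)$, with $r_0=0$ unless $I=\R$.
\end{lemma}

\begin{proof}
The cross product of two basic fields of the action defines a unit normal $N$ to the orbits, which is $H$-invariant. Let $\gamma:I\to\E$ be a maximal integral curve of $N$ and set $\Phi(r,h)=h\cdot\gamma(r)$. This is an equivariant local diffeomorphism, the pullback metric has the stated form, and each curve $\Phi(\cdot,h)$ is a maximal integral curve of $N$. The images of the maps obtained from different choices of $\gamma$ are open, and any two of them are equal or disjoint. Hence $\Phi$ is onto.

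Suppose that $\Phi(r_1,h_1)=\Phi(r_2,h_2)$, and write $r_0=r_2-r_1$ and $k=h_1^{-1}h_2$. Uniqueness of maximal integral curves gives $I+r_0=I$ and $\gamma(r)=k\cdot\gamma(r+r_0)$ for all $r$. Thus $\Phi$ is invariant under $(r,h)\mapsto(r+r_0,hk)$. The maps of this form which leave $\Phi$ invariant make up a group acting simply transitively on each fiber of $\Phi$, so $\Phi$ is a covering.
\end{proof}

Now let $\xi_1,\xi_2\in\g$ be commuting and non-proportional, with $\xi_1$ nowhere zero. Their flows define an action of $\R^2$. Let $\Lambda\subset\R^2$ be its kernel and $Z\subset\E$ the set where the two fields are linearly dependent. The components of $Z$ will be called \emph{axes}.

\begin{proposition}\label{prop:abelian}
In this situation, the following statements hold.
\begin{itemize}
\item[a)] There are at most two axes. Each is an integral curve of $\xi_1$ along which some field $\xi_2-c\,\xi_1$, $c\in\R$, vanishes. Moreover, $\E\smallsetminus Z=(I\times\R^2)/\Gamma$ for a discrete group of translations $\Gamma$, with $\xi_1=\p_x$, $\xi_2=\p_y$ and metric
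\begin{equation}\label{eqn:A}
\df r^2+E(r)\,\df x^2+2F(r)\,\df x\,\df y+G(r)\,\df y^2.
\end{equation}
Each axis corresponds to a finite endpoint of $I$, which we call \emph{axial}. Any given $p\in\E$ can be assumed to lie in the closure of the image of $I\times\{0\}$.
\item[b)] If $Z\neq\emptyset$, then $\Gamma=\{0\}\times\Lambda$. If $\E$ is simply-connected, then $\Gamma$ is generated by one vector for each axis, and this vector is a multiple of $(0,-c,1)$.
\item[c)] The isometries of $\E$ which preserve $\R\xi_1+\R\xi_2$ are exactly those induced by the affine maps
\begin{equation}\label{eqn:affine}
(r,v)\mapsto(\pm r+r_0,Bv+v_0),\qquad B\in\mathrm{GL}_2(\R),
\end{equation}
of $I\times\R^2$ which preserve the metric, normalize $\Gamma$ and permute the axial endpoints.
\end{itemize}
\end{proposition}

\begin{proof}
Let $q\in Z$ and choose $c$ so that $K=\xi_2-c\,\xi_1$ vanishes at $q$. Since $[K,\xi_1]=0$, it vanishes along the integral curve of $\xi_1$ through $q$. By (F1), $K$ rotates a small geodesic disk $D$ orthogonal to $\xi_1$ at $q$. It is tangent to $D$ and non-zero on $D\smallsetminus\{q\}$, whereas $\xi_1$ is transverse to $D$, so $Z\cap D=\{q\}$. As $Z$ is invariant under the action, it is a closed $1$-dimensional submanifold whose components are integral curves of $\xi_1$. In particular, $\E\smallsetminus Z$ is connected and Lemma~\ref{lema:model} applies to it.

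By (F2), a radial geodesic of $D$ is orthogonal to $\xi_1$ and $\xi_2$, so away from $q$ it is contained in a curve $\Phi(\cdot,v)$. Since $q\notin\E\smallsetminus Z$, it reaches $q$ as $r$ tends to a finite endpoint of $I$. By equivariance, all the curves $\Phi(\cdot,v')$ converge at this endpoint to points of the orbit of $q$, which is its axis. Hence different axes correspond to different endpoints. The last claim in (a) follows by translating the coordinate $v$.

If $Z\neq\emptyset$, then $I\neq\R$. Thus $\Gamma$ consists of the elements of $\R^2$ which act trivially on the dense set $\E\smallsetminus Z$, that is, $\Gamma=\{0\}\times\Lambda$. If $\E$ is simply-connected, then the abelian group $\Gamma=\pi_1(\E\smallsetminus Z)$ is generated by one small loop around each axis. Such a loop can be taken to be an orbit of $K$ in $D$, and (b) follows.

An isometry which preserves $\R\xi_1+\R\xi_2$ preserves $Z$, and preserves $\p_r$ up to sign. Its lift to $I\times\R^2$ has constant Jacobian matrix, so it is as described in (c). Conversely, such an affine map induces an isometry $f$ of $\E\smallsetminus Z$. Since $Z$ has codimension $2$, the distance of $\E\smallsetminus Z$ is the restriction of that of $\E$, and $f$ extends to their common metric completion. Each point of $Z$ is the limit of a curve $\Phi(\cdot,v)$ at an axial endpoint, and $f$ sends this curve to another one of the same kind. Hence the extension maps $\E$ into $\E$. The same is true of its inverse, and we conclude by (F3).
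\end{proof}

\section{Uniqueness results}\label{sec:uniqueness}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Let $\xi_1$ and $\xi_2$ generate two different Killing submersions on $\E$, and suppose that $\|\xi_1\|=\|\xi_2\|$. Then at least one of the following holds:
\begin{itemize}
\item[a)] Each $p\in\E$ is fixed by an isometric involution $\sigma$ with $\sigma_*\xi_1=\xi_2$. In particular, the submersions are isomorphic.
\item[b)] $\E=(I\times\R^2)/\Gamma$ for a non-trivial discrete group of translations $\Gamma$. The metric is~\eqref{eqn:twin} with $0<\omega<\pi$, and $\xi_1=\p_x$, $\xi_2=\p_y$. In particular, $\E$ is diffeomorphic to $\R^2\times\s^1$, $\R\times\T^2$ or $\T^3$.
\end{itemize}
If $\E$ is simply-connected, then \emph{(a)} holds for any two non-proportional complete Killing fields with the same length and no zeros.
\end{theorem}

\begin{proof}
We prove both assertions at once. If $[\xi_1,\xi_2]\not\equiv0$, then (a) holds by Proposition~\ref{prop:commute}. Otherwise Proposition~\ref{prop:abelian} applies. Here $E=G$, so the metric~\eqref{eqn:A} takes the form~\eqref{eqn:twin} and is invariant under
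\[S(r,x,y)=(r,y,x).\]
This map fixes $I\times\{0\}$ pointwise. By items (a) and (c) of Proposition~\ref{prop:abelian}, it induces the desired involution whenever $S(\Gamma)=\Gamma$.

Along an axis we have $\xi_2=\varepsilon\xi_1$ with $\varepsilon=\pm1$, because the lengths agree. If $\E$ is simply-connected, then $\Gamma$ is generated by multiples of vectors $(0,-\varepsilon,1)$. Each of them is preserved by $S$ up to sign, so $S(\Gamma)=\Gamma$.

Suppose now that both fields are generators. If $Z=\emptyset$, then either $\Gamma$ is trivial and (a) holds, or we are in case (b). If $Z\neq\emptyset$, take $q\in Z$ and $(a,b)\in\Lambda$. The image of $q$ under $(x,y)\in\R^2$ depends only on $x+\varepsilon y$, so both $(a+\varepsilon b,0)$ and $(0,\varepsilon a+b)$ fix $q$. The first one belongs to the flow of $\xi_1$ and the second one to the flow of $\xi_2$. By Lemma~\ref{lema:generators}, both lie in $\Lambda$. Hence
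\[\varepsilon(b,a)=(a+\varepsilon b,0)+(0,\varepsilon a+b)-(a,b)\in\Lambda.\]
Since $\Gamma=\{0\}\times\Lambda$, we get $S(\Gamma)=\Gamma$ again.
\end{proof}

\begin{corollary}\label{coro:classification}
Two unit Killing submersions with isometric total spaces are isomorphic, provided that these are not diffeomorphic to $\R^2\times\s^1$, $\R\times\T^2$ or $\T^3$. In particular, $\E(M,\tau)$ and $\E(M',\tau')$ are isometric if and only if there is an isometry $h:M\to M'$ with $\tau'\circ h=\pm\tau$.
\end{corollary}

\begin{proof}
Transport both submersions to the same total space and apply Theorem~\ref{thm:uniqueness}. An isomorphism induces an isometry $h$ of the bases with $\tau'\circ h=\pm\tau$, according to whether it preserves or reverses the orientation. The converse is the uniqueness theorem of~\cite{Man}.
\end{proof}

\begin{remark}
None of the three topologies can be omitted. Take $\mu\equiv1$ and any $1$-periodic function $\omega:\R\to(0,\pi)$ in~\eqref{eqn:twin}. For $k\in\{1,2,3\}$, let $\Gamma$ be generated by the first $k$ of the vectors $(0,1,0)$, $(0,0,2)$ and $(1,0,0)$. Both $\p_x$ and $\p_y$ generate unit Killing submersions on the quotient. The fibers of the first one have length $1$, and those of the second one have length $2$ or $\infty$, so they are not isomorphic.
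\end{remark}

\begin{remark}
There is no such uniqueness in dimension $4$. Let $\zeta$ be a unit Hopf field of the unit sphere and $0<\alpha\leq\frac\pi2$. The unit Killing field $\cos\alpha\,\zeta+\sin\alpha\,\p_t$ generates a free proper action on $\s^3\times\R$, and the quotient has volume $2\pi^2\sin\alpha$.
\end{remark}

\section{Isometries of unit Killing submersions}\label{sec:isometries}

By a \emph{slab} we mean a Euclidean domain $I\times\R^2$, where $I$ is any open interval, possibly $\R$. Its isometries are restrictions of Euclidean motions.

\begin{theorem}\label{thm:index}
Let $\pi:\E\to M$ be a unit Killing submersion. Suppose that $\E$ is not a round $\s^3$ or $\RP^3$, nor the quotient of a slab by a (possibly trivial) group of translations. Then $\E$ carries at most one more unit Killing submersion, and $\Iso_K(\E)$ has index at most $2$ in $\Iso(\E)$.

If the second submersion exists, then the two unit generators commute. In this case $\Iso(\E)$ is the group described in Proposition~\ref{prop:abelian}\emph{(c)}, every $B$ which occurs is a signed permutation matrix, and the Killing isometries are those with $B$ diagonal.
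\end{theorem}

\begin{proof}
All the unit generators commute by Proposition~\ref{prop:commute}. If three of them are pairwise non-proportional, then $\langle\xi_1,\xi_2\rangle$ is constant by Corollary~\ref{coro:three}. There are then no axes and~\eqref{eqn:A} has constant coefficients, so $\E$ is a translation quotient of a slab, which has been excluded. Hence the set of unit generators is $\{\pm\xi_1\}$ or $\{\pm\xi_1,\pm\xi_2\}$. Every isometry permutes this set, and the statement follows.
\end{proof}

This settles case (b) of Theorem~\ref{thm:uniqueness} for $\mu\equiv1$. If $\omega$ is not constant, the two submersions are isomorphic if and only if $\Gamma$ is normalized by an isometry of~\eqref{eqn:twin} of the form $(r,x,y)\mapsto(\pm r+r_0,\pm y,\pm x)$. If $\omega$ is constant, they are isomorphic if and only if some motion of the slab normalizes $\Gamma$ and sends $\p_x$ to $\pm\p_y$.

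When $\E$ is simply-connected, the index can be read off from the base. We orient $M$ so that the horizontal lift of a positive frame, followed by $\xi$, is positive.

\begin{theorem}\label{thm:isometries}
The following assertions about $\E=\E(M,\tau)$ are equivalent:
\begin{itemize}
\item[i)] $\E$ has an isometry which is not a Killing isometry.
\item[ii)] $\E$ carries a second unit Killing submersion.
\item[iii)] There are a complete Killing field $Y\not\equiv0$ on $M$ and $c\in\mathcal C^\infty(M)$ with
\[\|Y\|^2+c^2=1,\qquad\nabla c=2\tau JY.\]
\end{itemize}
If they hold and $\E$ is neither a round sphere nor a slab, then $\Iso(\E)=\Iso_K(\E)\rtimes\Z_2$, where $\Z_2$ is generated by the involution of Theorem~\ref{thm:uniqueness}.
\end{theorem}

\begin{proof}
We start with a standard computation (cf.~\cite[Section~2]{BMS}). The fields which commute with $\xi$ are those of the form $X=\overline Y+c\,\xi$, where $\overline Y$ is the horizontal lift of a field $Y$ on $M$ and $c\in\mathcal C^\infty(M)$. Since $\pi$ is a principal bundle, $X$ is complete if and only if $Y$ is. Write the metric as $g=\pi^*g_M+\theta^2$, where $\theta=\langle\xi,\cdot\rangle$. As $\df\theta=-2\tau\,\pi^*\df A$, Cartan's formula gives
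\[\mathcal L_Xg=\pi^*\mathcal L_Yg_M+2\,\theta\cdot\pi^*\bigl(\df c-2\tau\langle JY,\cdot\rangle\bigr).\]
Therefore (iii) holds if and only if there is a complete unit Killing field $X\neq\pm\xi$ which commutes with $\xi$.

It is clear that (i) implies (ii). Assume (ii). If the second generator commutes with $\xi$, we take it as $X$. Otherwise, the proof of Proposition~\ref{prop:commute} shows that $\E=\SU(2)$ with a bi-invariant metric and that $\xi$ is right-invariant, and we take a left-invariant unit field as $X$. This proves (iii). Finally, if (iii) holds, the last part of Theorem~\ref{thm:uniqueness} gives an involution $\sigma$ with $\sigma_*\xi=X$, which proves (i). The description of $\Iso(\E)$ now follows from Theorem~\ref{thm:index}.
\end{proof}

\begin{remark}
By~\eqref{eqn:canonical} and~\eqref{eqn:twin}, condition (iii) implies that, away from the zeros of $Y$, the base has metric $\df r^2+\sin^2\omega(r)\,\df y^2$, with $Y=\p_y$, $c=\cos\omega$ and $\tau=\pm\frac12\omega'$. Any non-constant $\omega:\R\to(0,\pi)$ yields a complete metric on $\R^3$ for which the index is exactly $2$.
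\end{remark}

Although the isometry group can be larger than $\Iso_K(\E)$, its orbits are not.

\begin{corollary}
An isometry of $\E(M,\tau)$ sending $p$ to $q$ exists if and only if there is an isometry $h$ of $M$ with $h(\pi(p))=\pi(q)$ and $\tau\circ h=\pm\tau$.
\end{corollary}

\begin{proof}
Let $f(p)=q$. If $f$ is not a Killing isometry, Theorem~\ref{thm:uniqueness} provides $\sigma$ with $\sigma(q)=q$ and $\sigma_*f_*\xi=\xi$. Then $\sigma\circ f$ is a Killing isometry sending $p$ to $q$, and it induces $h$. Conversely, $h$ has a lift sending $p$ to $q$ by~\cite[Corollary~2.11]{Man}.
\end{proof}

In the transitive case, this recovers the characterization of the $\E(\kappa,\tau)$-spaces in~\cite[Theorem~5.2]{Man}.

\section{Arbitrary Killing lengths}\label{sec:lengths}

\subsection{Non-homogeneous total spaces}
Besides~\eqref{eqn:A}, we will need the model of Lemma~\ref{lema:model} for $H=\Aff$, namely
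\begin{equation}\label{eqn:B}
\df r^2+\frac{E(r)\,\df x^2+2F(r)\,\df x\,\df y+G(r)\,\df y^2}{y^2},\qquad y>0.
\end{equation}
Its Killing fields $P=\p_x$ and $Q=x\p_x+y\p_y$ satisfy $[P,Q]=P$.

\begin{lemma}\label{lema:affine}
Let $P,Q\in\g$ satisfy $[P,Q]=P\neq0$. Then every non-zero element of $\R P+\R Q$ generates a Killing submersion, and the submersions generated by $P$ and $Q$ are not isomorphic.
\end{lemma}

\begin{proof}
If the flow of $X\in\g$ is relatively compact, then $\ad X$ is semisimple with imaginary eigenvalues. Take $X=\alpha P+\beta Q\neq0$. The restriction of $\ad X$ to $\R P+\R Q$ has the eigenvalue $-\beta$, and it is nilpotent and non-zero if $\beta=0$. So the flow of $X$ is not relatively compact, and Lemma~\ref{lema:generators} applies.

The operator $\ad P$ shifts the generalized eigenspaces of $\ad Q$ in the complexification of $\g$, so it is nilpotent. Since $\ad Q$ is not, no automorphism of $\g$ sends $\R P$ to $\R Q$.
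\end{proof}

We write $\mathfrak e(2)$ and $\mathfrak{sl}_2$ for the Killing algebras of $\R^2$ and $\h^2$, and $\mathfrak{aff}$ for the Lie algebra of $\Aff$.

\begin{theorem}\label{thm:general}
Let $\pi:\E\to M$ be a Killing submersion whose total space is not homogeneous. Then exactly one of the following holds:
\begin{itemize}
\item[a)] $\dim\g=1$. There is no other Killing submersion on $\E$, and $\Iso(\E)=\Iso_K(\E)$.
\item[b)] $\g\cong\R^2$. Outside at most two fibers, $\E$ is a translation quotient of~\eqref{eqn:A}. All the generators are constant combinations of $\p_x$ and $\p_y$, and $\Iso(\E)$ is the group described in Proposition~\ref{prop:abelian}\emph{(c)}.
\item[c)] $\g\cong\mathfrak e(2)$. All the Killing submersions on $\E$ are isomorphic.
\item[d)] $\g\cong\mathfrak{aff}$ or $\g\cong\mathfrak{sl}_2$. The space $\E$ is a quotient of~\eqref{eqn:B} as in Lemma~\ref{lema:model}. It carries exactly two Killing submersions up to isomorphism, generated by $P$ and $Q$.
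\end{itemize}
In cases \emph{(c)} and \emph{(d)}, $\Iso(\E)=\Iso_0(\E)\cdot\Iso_K(\E)$. If $\g\cong\mathfrak e(2)$ or $\g\cong\mathfrak{sl}_2$, then the universal cover of $\E$ is a warped product $I\times_\rho\R^2$ or $I\times_\rho\h^2$, respectively.
\end{theorem}

\begin{proof}
The claims in (a) are immediate, so assume that $\dim\g\geq2$. The orbits of $\Iso_0(\E)$ are closed by (F3). None of them is open, because $\E$ is not homogeneous. By Lemma~\ref{lema:constants}(a), some orbit $\Sigma$ has dimension $2$. Being homogeneous, $\Sigma$ is complete and has constant curvature. By (F1), $\g$ embeds in the Killing algebra of its universal cover $\widetilde\Sigma$. Any generator gives a Killing field without zeros on $\widetilde\Sigma$, so $\widetilde\Sigma$ is a Euclidean or hyperbolic plane. The only $2$-dimensional subalgebra of $\mathfrak e(2)$ is that of translations, and those of $\mathfrak{sl}_2$ are conjugate to $\mathfrak{aff}$. This gives the list of algebras. In case (b), the remaining claims follow from Proposition~\ref{prop:abelian} applied to a basis of $\g$ containing $\xi$.

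In case (c), a generator has no zeros on $\widetilde\Sigma=\R^2$, so it is a translation. All the lines of translations are conjugate under $\Iso_0(\E)$, so they all generate submersions isomorphic to $\pi$.

In case (d), a generator has no zeros on $\widetilde\Sigma=\h^2$, so it is parabolic or hyperbolic. Both in $\mathfrak{aff}$ and in $\mathfrak{sl}_2$, inner automorphisms take any such line to $\R P$ or $\R Q$. By Lemma~\ref{lema:affine} there are exactly two isomorphism classes. The same lemma shows that no non-zero element of $\R P+\R Q$ has zeros. Hence the orbits of $\Aff$ have dimension $2$, and Lemma~\ref{lema:model} gives the model.

In both (c) and (d) we have seen that the generators of isomorphic submersions are conjugate under $\Iso_0(\E)$, up to a factor. Applying this to $\xi$ and $f_*\xi$, for $f\in\Iso(\E)$, we get $f\in\Iso_0(\E)\cdot\Iso_K(\E)$.

Finally, let $\dim\g=3$. Lemma~\ref{lema:model} applies to the action of the translations or of $\Aff$, since their non-trivial fields have no zeros. The elements of $\g$ lift to fields on $I\times H$ which are tangent to the slices and commute with $\p_r$, so their expression does not depend on $r$. Thus all the metrics $g_r$ are invariant under $H$ and under the same rotations about a point. They are therefore proportional and have constant curvature.
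\end{proof}

\begin{remark}
Consequently, two non-isomorphic Killing submersions on a non-homogeneous $\E$ are generated, up to isomorphism, either by $\p_x$ and $\p_y$ in~\eqref{eqn:A} or by $P$ and $Q$ in~\eqref{eqn:B}. Their bases, Killing lengths and bundle curvatures are given by~\eqref{eqn:canonical} and the following table, where $\delta=EG-F^2$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{generator}&s&\mu^2&\rho^2&\eta\\\hline
\p_x\text{ in \eqref{eqn:A}}&y&E&\delta/E&F/E\\
\p_y\text{ in \eqref{eqn:A}}&x&G&\delta/G&F/G\\
P\text{ in \eqref{eqn:B}}&\log y&Ee^{-2s}&\delta/E&Fe^{s}/E\\
Q\text{ in \eqref{eqn:B}}&x/y&Es^2+2Fs+G&\delta/\mu^2&(Es+F)/\mu^2
\end{array}
\]
\end{remark}

\subsection{Homogeneous total spaces}
For any homogeneous $\E$, Lemma~\ref{lema:generators} reduces the classification to a conjugacy problem for one-parameter subgroups. In the simply-connected case, the generators are easy to recognize. We will use the following facts from~\cite[Section~2]{MP}. A simply-connected homogeneous $3$-manifold is diffeomorphic to $\R^3$ or $\s^3$, or isometric to $\s^2(\kappa)\times\R$. If $\dim\g>3$, it is $\h^3$ or an $\E(\kappa,\tau)$-space. If it is compact, then $\Iso_0(\E)$ is $\SU(2)$, $\mathrm U(2)$ or $\mathrm{SO}(4)$ acting linearly on $\s^3\subset\R^4$, and in the last case the metric is round.

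\begin{proposition}\label{prop:homogeneous}
Let $\E$ be simply-connected and homogeneous. If $\E$ is not compact, then the generators of Killing submersions are the Killing fields without zeros. If $\E$ is compact, they are the elements of $\g\subset\mathfrak{so}(4)$ which are non-zero multiples of a complex structure of $\R^4$.
\end{proposition}

\begin{proof}
In the non-compact case, by Lemma~\ref{lema:generators}, it suffices to show that a relatively compact flow has a fixed point. This is clear in $\s^2(\kappa)\times\R$. If $\E$ is contractible, then the stabilizer of a point is a maximal compact subgroup of $\Iso_0(\E)$, and every compact subgroup is conjugate into it. In the compact case, the flow of a non-zero skew-symmetric matrix with eigenvalues $\pm ia,\pm ib$ acts freely on $\s^3$ and is closed if and only if $|a|=|b|$.
\end{proof}

\begin{corollary}\label{coro:number}
Let $\E$ be the simply-connected total space of a Killing submersion, and let $n$ be the number of isomorphism classes of Killing submersions on $\E$.
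\begin{itemize}
\item[a)] If $\E$ is compact, then $n\leq2$.
\item[b)] If $\E$ is not compact, then $n=1$ if and only if either $\dim\g=1$ or $\E$ is a non-homogeneous warped product $I\times_\rho\R^2$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) If $\E$ is homogeneous, Proposition~\ref{prop:homogeneous} gives one class for $\SU(2)$, one for the round sphere, and two for $\mathrm U(2)$, namely the center and the lines of $\mathfrak{su}(2)$. If $\E$ is not homogeneous, then $\dim\g=1$ or $\g\cong\R^2$ by Theorem~\ref{thm:general}, since $\Iso(\E)$ is compact. In the latter case $\Iso_0(\E)=\R^2/\Lambda$ is a torus. By Proposition~\ref{prop:abelian}(b), there are two axes, and $\Lambda$ has a basis $\{m_1,m_2\}$ such that $\R m_i$ fixes the $i$-th axis. A generator is a multiple of $am_1+bm_2$ for some coprime non-zero integers $a,b$. Its circle meets the circles defined by $m_1$ and $m_2$ in $|b|$ and $|a|$ elements, respectively. Freeness forces $|a|=|b|=1$, which leaves two lines.

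(b) Assume first that $\E$ is not homogeneous. By Theorem~\ref{thm:general}, we only have to show that $n>1$ when $\g\cong\R^2$. The fibers of a non-compact simply-connected total space have infinite length~\cite[Theorems~2.6 and~2.9]{LM}, so the abelian group $\Iso_0(\E)$ is not compact. By Lemma~\ref{lema:generators}, all the lines in $\g$ but at most one generate Killing submersions. As $\Iso_0(\E)$ acts trivially on $\g$ and has countable index, $n$ is uncountable.

It remains to show that $n>1$ if $\E$ is homogeneous. For $\h^3$ this follows from Lemma~\ref{lema:affine}. In $\E(\kappa,\tau)$, let $\xi$ be the unit generator and $R\not\equiv0$ a rotational field vanishing on a fiber. By Proposition~\ref{prop:abelian}(a), $\xi+tR$ has zeros for only finitely many $t\in\R$. Since $\|R\|$ is not constant, $\xi+tR$ has constant length for at most two values of $t$. Proposition~\ref{prop:homogeneous} then provides a generator of non-constant length, so $n>1$.

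Finally, if $\dim\g=3$, then no non-trivial Killing field has zeros, and every line in $\g$ generates a Killing submersion. If $n=1$, the automorphisms of $\g$ act transitively on its lines. Then $[\g,\g]$ is $0$ or $\g$, so $\g$ is abelian or simple. If it is abelian, $\E$ is Euclidean and $\dim\g=6$. The algebra $\mathfrak{sl}_2$ has both null and non-null lines for its Killing form, and $\mathfrak{su}(2)$ would make $\E$ compact. Each case gives a contradiction.
\end{proof}

\end{document}
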